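\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dist}{\operatorname{dist}}

\title{Approximating 1 by Unit Fractions:\\ Reduction to Small Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Does every multiset of unit fractions with total greater than $K$ have a subsum within $e^{-cK}$ of $1$ from below? Erd\H{o}s and Graham asked this, and Korsky obtained the bound $\exp(-c\sqrt{K\log K})$. We prove the conjectured bound $e^{-cK}$ unless most of the total can be regrouped into fractions $1/p$ with $p$ a prime at most $\exp(K^{o(1)})$. The question therefore reduces to multisets of such primes. With a quasipolynomial or polynomial threshold for $p$, we obtain $\exp(-K^{1-\delta})$ or $\exp(-K^{2/3-\delta})$, respectively. The proof combines the flatness theorem for convex bodies with a $2$-adic determinant method.
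\end{abstract}

\section{Introduction}

For a finite multiset $A$ of positive integers, put
\[
 \R(A)=\sum_{a\in A}\frac1a,
 \qquad
 \varepsilon(A)=\min\{1-\R(S):S\subseteq A,\ \R(S)\le1\},
\]
where subsets are taken with multiplicity. Erd\H{o}s and Graham \cite[Section~4]{EG} asked whether $\R(A)>K$ forces $\varepsilon(A)\le e^{-cK}$ for some absolute $c>0$. Their own bound was $O(K^{-2})$, and Korsky \cite{Kor} recently improved it to $\exp(-c\sqrt{K\log K})$.

We show that only small primes can stand in the way of the exponential bound. Let $\R_y(A)$ be the largest value of $\sum_i1/p_i$ over all families of disjoint subsets $S_i\subseteq A$ with $\R(S_i)=1/p_i$, where the $p_i$ are primes at most $y$, not necessarily distinct. This is the part of $\R(A)$ that can be regrouped into reciprocals of primes up to $y$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for each $0<\delta<1/2$ a constant $C_\delta$, with the following property. Suppose that $\R(A)-\R_y(A)>K$, where $K$ is sufficiently large (in terms of $\delta$, in the last two cases). Then
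\begin{alignat*}{3}
 &\textup{(i)}\quad&\varepsilon(A)&\le e^{-cK}
   &\qquad&\text{if }\ y=\exp\exp\bigl(6\sqrt{\log K\log\log K}\bigr);\\
 &\textup{(ii)}\quad&\varepsilon(A)&\le\exp\bigl(-K^{1-\delta}\bigr)
   &&\text{if }\ y=\exp\bigl((\log K)^{10/\delta}\bigr);\\
 &\textup{(iii)}\quad&\varepsilon(A)&\le\exp\bigl(-K^{2/3-\delta}\bigr)
   &&\text{if }\ y=K^{C_\delta}.
\end{alignat*}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $K$ be sufficiently large, and let $y=\exp(K^{o(1)})$ be the threshold in Theorem~\ref{thm:main}\textup{(i)}.
\begin{enumerate}
\item[\textup{(a)}] If $\R(A)>2K$ and at most $K$ primes up to $y$ divide an element of $A$, then $\varepsilon(A)\le e^{-cK}$.
\item[\textup{(b)}] The Erd\H{o}s--Graham bound holds for all multisets if and only if it holds, possibly with another constant, for multisets consisting of primes at most $y$.
\end{enumerate}
\end{corollary}

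The exponent $1$ in (i) cannot be increased. Choose $\lceil K\rceil+1$ primes $p\in(y,2y]$ and take $p-1$ copies of each. Then $\R(A)>K$, $\R_y(A)=0$, and no subsum equals $1$, so
\[
 \varepsilon(A)\ge(2y)^{-K-2}=\exp\bigl(-K^{1+o(1)}\bigr).
\]
We do not settle the question in full. For multisets of primes of size $K^{1+o(1)}$, such as $p-1$ copies of each of the first $K$ primes, our theorem adds nothing to Korsky's bound.

Earlier work is mostly Fourier analytic. Croot \cite{Croot}, Bloom \cite{Bloom}, and Liu and Sawhney \cite{LS} found exact representations of $1$ in sets of distinct denominators. Klurman, Munsch and Sun \cite{KMS} obtained stretched-exponential bounds for signed harmonic sums. The closest work is \cite{Kor}. We use its merging procedure and a variant of its Fourier estimate.

With $x=\log(1/\varepsilon(A))$, the argument of \cite{Kor} bounds both the prime and the composite denominators' contribution by $O(x^2/\log x)$. We first show that composites, and primes $p$ with at most $p/x$ copies, contribute only $O(x)$. The other primes need a different idea. They may all divide integers in one short interval, and the Fourier transform is then large at the corresponding frequency. We allow such frequencies to exist. By the flatness theorem, they can obstruct the approximation only if many of them are linearly independent. Our main estimate shows that this is impossible when the primes are large. We state the three estimates needed in Section~\ref{sec:estimates}, deduce the theorem in Section~\ref{sec:deduction}, and prove the estimates afterwards.

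Logarithms are natural unless a base is shown. Constants in $O$ and $\ll$ are absolute unless a subscript indicates otherwise. We write $P^-(n)$ for the least prime factor of $n$, and $\Omega(n)$ for the number of its prime factors with multiplicity. Throughout, $x$ is sufficiently large, and
\[
 N=e^x,\qquad L=\log x.
\]

\section{Merging fractions}\label{sec:merging}

This step is taken from \cite[Section~2]{Kor}. Suppose that $\R(A)-\R_y(A)>K$ and $\varepsilon(A)>1/N$. Discard a subset $S$ with $\R(S)=1-\varepsilon(A)$. Each remaining element $n$ satisfies $1/n>\varepsilon(A)$, since otherwise it could be added to $S$. As long as some $n$ has a prime factor $p$ and occurs at least $p$ times, merge $p$ copies of $n$ into one copy of $n/p$.

Let $m_n$ be the multiplicity of $n$ when no further merge is possible. The resulting fractions are the reciprocal sums of disjoint subsets of $A$. Hence the new multiset has no subsum in $[1-N^{-1},1]$, and its denominators satisfy
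\begin{equation}\label{eq:standing}
 2\le n<N,\qquad m_n<P^-(n).
\end{equation}
Its total exceeds $\R(A)-1$, and its prime denominators up to $y$ contribute at most $\R_y(A)$. Therefore
\begin{equation}\label{eq:mass}
 K-1<\sum_{n\ \mathrm{composite}}\frac{m_n}{n}
     +\sum_{\substack{p>y\\ p\ \mathrm{prime}}}\frac{m_p}{p}.
\end{equation}
From now on, denominators and subsums refer to the new multiset.

\section{Three estimates}\label{sec:estimates}

The first estimate is a form of \cite[Lemma~2]{Kor} that records where the obstructing integers lie. That they are consecutive is what improves the count of composite denominators.

\begin{lemma}[Interval estimate]\label{lem:interval}
Let $\alpha\le2/x$ be a power of $1/2$, and let $E$ be a set of denominators with $\alpha/2<m_n/n\le\alpha$. Then either $\#E\ll1/\alpha$, or there is a set $I$ of $O(\sqrt{x/\alpha})$ consecutive positive integers, all at most $2N^3$, such that at least a quarter of the elements of $E$ divide an element of $I$.
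\end{lemma}

For the other two, let $\Lambda\ge100L$, and let $\PP$ be a nonempty set of $T\le x^3$ primes in $[e^\Lambda,N)$. In particular, $\Lambda<x$. Call $f:\PP\to\Z$ a \emph{residue function} if there is an integer $a$ such that
\begin{equation}\label{eq:residue}
 |a|\le N^2,\qquad f(p)\equiv a\pmod p,\qquad |f(p)|\le x^{10}
 \qquad(p\in\PP).
\end{equation}
The constant $1$ is an example. Let $V$ be the $\Q$-vector space spanned by all residue functions, and put $d=\dim V$.

\begin{lemma}[Flatness estimate]\label{lem:flat}
If $m_p/p>1/x$ for every $p\in\PP$, then
\[
 \sum_{p\in\PP}\frac{m_p}{p}\ll dL^3\,\frac x\Lambda.
\]
\end{lemma}

The pigeonhole principle gives $d\ll x$, which would only recover the exponent $1/2$. The next lemma is the main new ingredient. It concerns $\PP$ alone and does not involve the multiset.

\begin{lemma}[Dimension estimate]\label{lem:dim}\leavevmode
\begin{enumerate}
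\item[\textup{(a)}] If $s\ge2$ is an integer and $\Lambda\ge L^{2s}$, then
\[
 d\ll x^{3/s}L\qquad\text{or}\qquad T\ll x^{1+3/s}L^{2s}/\Lambda.
\]
\item[\textup{(b)}] For each $0<\delta<1/2$ there is $C_\delta\ge100$ such that, if $\Lambda\ge C_\delta L$, $T\ge x^{3/2}$, and $x$ is large in terms of $\delta$, then $d\le x^{1/2+\delta}$.
\end{enumerate}
\end{lemma}

Here is the idea. A polynomial in residue functions is again congruent to a single integer modulo all the primes. If its values are smaller than the primes, it therefore either vanishes identically or has few zeros. On the other hand, the space of polynomials of degree $D$ must grow slowly for some $D$. When $d$ is large, slow growth lets us construct a nonzero polynomial that is divisible by a high power of $2$, and hence vanishes, on a large part of $\PP$.

\section{Bounding the remaining reciprocal sum}\label{sec:deduction}

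Call $n$ \emph{light} if $m_n/n\le1/x$, and \emph{heavy} otherwise. Each light denominator satisfies $\alpha/2<m_n/n\le\alpha$ for exactly one power $\alpha$ of $1/2$. Since $1/N<\alpha<2/x$, there are $O(x)$ possible values of $\alpha$. We will use the standard fact that a positive integer at most $2N^3$ has $O(x/L)$ distinct prime factors.

\subsection{Light primes}

By Lemma~\ref{lem:interval}, the light primes belonging to a given $\alpha$ contribute
\[
 \ll1+\alpha\sqrt{\frac x\alpha}\,\frac xL=1+\sqrt{\alpha x}\,\frac xL.
\]
The sum over $\alpha$ is $O(x)$.

\subsection{Composite denominators}

Write a composite denominator as $n=pq$, where $p=P^-(n)\le q$. By \eqref{eq:standing}, $m_n/n<1/q$. A heavy composite thus has $q<x$ and $n<x^2$, so these contribute at most $\sum_{n<x^2}n^{-1/2}\ll x$. A light composite belonging to $\alpha$ has $q<2/\alpha$.

\paragraph{The range $\alpha\ge\exp(-240L^2)$.}
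Here $\log n\ll L^2$, so the denominators with $m_n\le\sqrt x$ contribute $O(\sqrt xL^2)$ altogether. For the others, $q$ has no prime factor up to $\sqrt x$. By the upper bound sieve, there are $O(1/(\alpha L))$ such integers $q<2/\alpha$.

Let $I$ be as in Lemma~\ref{lem:interval}. Each $q$ has at most $\#I/q+1$ multiples in $I$, and each multiple allows $O(x/L)$ choices of $p$. The contribution of $\alpha$ is therefore
\[
 \ll1+\alpha\,\frac xL\left(\#I\log\frac2\alpha+\frac1{\alpha L}\right)
 \ll1+\frac xL\sqrt{\alpha x}\log\frac2\alpha+\frac x{L^2}.
\]
There are $O(L^2)$ values of $\alpha$ in this range, and $\sum_\alpha\sqrt{\alpha x}\log(2/\alpha)\ll L$. The total is $O(x)$.

\paragraph{The range $\alpha<\exp(-240L^2)$.}
Put $k_0=\log(1/\alpha)/(8L)$, so that $k_0>30L$. An integer at most $2N^3$ has at most $(5x)^{k_0}\le\alpha^{-1/4}$ divisors $n$ with $\Omega(n)\le k_0$. By Lemma~\ref{lem:interval}, denominators of this kind contribute $O(1+\sqrt x\,\alpha^{1/4})=O(1)$ for each $\alpha$.

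If $\Omega(n)>k_0$, then $p^{k_0-1}\le q<2/\alpha$, which gives $m_n<p<x^9$. Over all $\alpha$, these denominators contribute at most
\[
 x^9\left(\frac23\right)^{30L}\sum_{n<N}\frac{(3/2)^{\Omega(n)}}n
 \le x^{-3}\prod_{\substack{\ell<N\\ \ell\ \mathrm{prime}}}\left(1-\frac3{2\ell}\right)^{-1}\ll1.
\]
We have now shown that
\begin{equation}\label{eq:easy}
 \sum_{n\ \mathrm{composite}}\frac{m_n}n+\sum_{p\ \mathrm{light\ prime}}\frac{m_p}p\ll x.
\end{equation}

\subsection{Heavy primes}

Let $M$ be the contribution of the heavy primes $p\ge e^\Lambda$. We claim that
\begin{alignat}{2}
 M&\ll x^{1+3/s}L^{2s}/\Lambda&\qquad&\text{if }s\ge4\text{ and }\Lambda\ge L^{2s},\label{eq:heavy1}\\
 M&\ll x^{3/2+\delta}L^2&&\text{if }\Lambda\ge C_\delta L.\label{eq:heavy2}
\end{alignat}
Suppose first that $0<M\le x^2$. The number $T$ of these primes satisfies $M\le T\le xM\le x^3$, so Lemmas~\ref{lem:flat} and~\ref{lem:dim} apply. For \eqref{eq:heavy1}, use Lemma~\ref{lem:flat} in the first alternative of Lemma~\ref{lem:dim}(a), and $M\le T$ in the second. For \eqref{eq:heavy2}, either $M\le T<x^{3/2}$, or we combine Lemma~\ref{lem:dim}(b) with Lemma~\ref{lem:flat}.

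If $M>x^2$, we could discard primes until $x^2-1<M\le x^2$. This is impossible, because both bounds are $o(x^2)$.

\subsection{Deduction of the theorem and the corollary}

In each case we choose $x$, assume that $\varepsilon(A)>e^{-x}$, and take $\Lambda\le\log y$. Then \eqref{eq:mass} and \eqref{eq:easy} give $K\ll x+M$.

For (i), take $x=cK$ with $c\le1$, and
\[
 s=\bigl\lceil\sqrt{L/\log L}\,\bigr\rceil,\qquad
 \Lambda=\exp\bigl(6\sqrt{L\log L}\bigr).
\]
Then $x^{3/s}L^{2s}\le\Lambda$, so \eqref{eq:heavy1} gives $K\ll cK$. This is false if $c$ is small enough.

For (ii), take $x=K^{1-\delta}$, $s=\lceil4/\delta\rceil$, and $\Lambda=L^{2s}$, noting that $2s\le10/\delta$. Now \eqref{eq:heavy1} gives $K\ll x^{1+\delta}=o(K)$. For (iii), take $x=K^{2/3-\delta}$ and $\Lambda=C_\delta L$. Then \eqref{eq:heavy2} gives $K\ll x^{3/2+\delta}L^2=o(K)$. This proves Theorem~\ref{thm:main}, given the three estimates.

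For the corollary, let $\R(A)>2K$ and $\varepsilon(A)>0$, and let $A'$ be the multiset of primes $p_i$ in a family attaining $\R_y(A)$. Every subsum of $A'$ is a subsum of $A$, so $\varepsilon(A)\le\varepsilon(A')$. Each prime $p$ in $A'$ occurs fewer than $p$ times and divides an element of $A$. Under the hypothesis of (a), it follows that $\R_y(A)\le K$, and the theorem applies. For (b), either $\R_y(A)\le K$ and the theorem applies again, or $\R(A')>K$ and the assumed special case bounds $\varepsilon(A')$.

\section{Proof of the interval estimate}\label{sec:fourier}

Choose a large absolute constant $C_1$, then a much larger integer $C_2$, and put
\[
 \ell=C_2/\alpha\ge C_2x/2,\qquad R=C_1\sqrt{\ell x}\le\ell/16.
\]
We may assume that $\#E\ge4\ell$. The set $E'=\{n\in E:n\ge\ell\}$ then has at least $3\ell$ elements and at least half of those of $E$. In particular, $\ell<N$.

Suppose that, for some integer $a\in[\ell/8,N^3+1]$, at least half of the $n\in E'$ satisfy $\dist(a,n\Z)\le R$. Then we may take $I=[a-R,a+R]\cap\Z$. We assume that there is no such $a$, and find a subsum in $(1-N^{-1},1)$.

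\paragraph{A random subsum.}
Order $E'$ at random. For a fixed $a$, Hoeffding's inequality for sampling without replacement \cite{Hoe} shows that, with probability at least $1-e^{-\ell/8}$, at least $\ell/4$ of the first $\ell$ elements satisfy $\dist(a,n\Z)>R$. Since $2N^3e^{-\ell/8}<1$, we can fix an order in which this holds for every $a$.

Put $r_n=\lfloor n/\ell\rfloor$, so that $1/(2\ell)\le r_n/n\le1/\ell$ and $2r_n\le m_n$. Let $E''$ be the longest initial segment of $E'$ for which $\mu=\sum_{n\in E''}r_n/n\le1$. It contains the first $\ell$ elements, and $\mu>1-1/\ell$. With $\xi_n,\xi_n'$ independent and uniform on $\{0,\ldots,r_n\}$, define the random subsum
\[
 X=\sum_{n\in E''}\frac{\xi_n+\xi_n'}n.
\]
Writing $e(z)=e^{2\pi iz}$, we have
\[
 \psi(t):=\E\,e\bigl(t(X-\mu)\bigr)=\prod_{n\in E''}|F_{r_n}(t/n)|^2\ge0,
 \qquad F_r(\theta)=\frac1{r+1}\sum_{j=0}^re(j\theta).
\]

\paragraph{Large frequencies.}
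With $\|\theta\|=\dist(\theta,\Z)$, there is an absolute $c_1>0$ such that
\[
 |F_r(\theta)|^2\le\exp\bigl(-c_1\min\{1,r^2\|\theta\|^2\}\bigr)\qquad(r\ge1).
\]
Indeed, if $(r+1)\|\theta\|\ge1$, then $|F_r(\theta)|\le1/2$. Otherwise, write $1-|F_r(\theta)|^2$ as the average of $1-\cos2\pi(j-j')\theta$ over $0\le j,j'\le r$. A positive proportion of the pairs have $r/4\le|j-j'|\le(r+1)/2$, and each of them contributes at least $r^2\|\theta\|^2/2$.

For $\ell/8\le|t|\le N^3$, take $a=\lceil|t|\rceil$. At least $\ell/4$ elements of $E''$ have $\dist(t,n\Z)\ge R/2$, and hence $r_n\|t/n\|\ge R/(4\ell)$. Thus
\begin{equation}\label{eq:minor}
 \psi(t)\le\exp\bigl(-c_1R^2/(64\ell)\bigr)\le N^{-2}.
\end{equation}

\paragraph{Inversion.}
Let $\sigma=1-1/(2N)$ and $g(z)=\max\{0,1-2N|z|\}$. Fourier inversion gives
\[
 \E\,g(X-\sigma)=\int_{\mathbb R}\omega(t)\psi(t)\cos\bigl(2\pi t(\mu-\sigma)\bigr)\,dt,
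 \qquad
 \omega(t)=\frac1{2N}\left(\frac{\sin(\pi t/2N)}{\pi t/2N}\right)^2.
\]
Since $|\mu-\sigma|\le1/\ell$, the cosine is at least $1/\sqrt2$ for $|t|\le\ell/8$. Since $|X-\mu|\le1$, we have $\psi(t)\ge1/\sqrt2$ for $|t|\le1/8$. The range $|t|\le\ell/8$ therefore contributes $\gg1/N$. The rest contributes $O(N^{-2})$, by \eqref{eq:minor}, $\int\omega=1$, and $\omega(t)\ll N/t^2$. Hence $X\in(1-N^{-1},1)$ with positive probability. This contradiction proves Lemma~\ref{lem:interval}.

\section{Proof of the flatness estimate}\label{sec:flat}

We use two results from the geometry of numbers.

\emph{Transference.} If $\lambda_i$ and $\lambda_i^*$ are the successive minima, with respect to $\Z^T$, of a symmetric convex body in $\mathbb R^T$ and of its polar, then $\lambda_i\lambda^*_{T+1-i}\le T^{3/2}$. This is Banaszczyk's bound for ellipsoids \cite[Theorem~2.1]{Ban} combined with John's theorem.

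\emph{Flatness.} If a convex body in $\mathbb R^r$ contains no point of a given full-rank lattice, then some nonzero linear form that is integral on the lattice varies by $O(r\log^3(2r))$ on the body. This version of Khinchine's theorem is due to Reis and Rothvoss \cite{RR}.

Put $\alpha_p=m_p/p$ and $M=\sum_{p\in\PP}\alpha_p$. We may assume that $M\ge4$. The convex body
\[
 B=\Bigl\{v\in\mathbb R^{\PP}:0\le v_p\le m_p,\quad
 1-\frac2{3N}\le\sum_{p\in\PP}\frac{v_p}p\le1-\frac1{3N}\Bigr\}
\]
contains no integer point. For $k\in\Z^{\PP}$, define the width $w(k)=\max_{v,v'\in B}k\cdot(v-v')$.

\subsection{Narrow directions give residue functions}

Fix $k\in\Z^{\PP}$, and write $w=w(k)$ and $g_p=pk_p$. In the coordinates $z_p=v_p/p$, we have $k\cdot v=\sum_pg_pz_p$. Choose $a$ among the $g_p$ so that each of the sets $\{g_p\le a\}$ and $\{g_p\ge a\}$ has $\alpha$-weight at least $M/2$. Put $f(p)=a-g_p$, so that $f(p)\equiv a\pmod p$. We claim that
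\begin{equation}\label{eq:width}
 |f(p)|\le4xw\quad(p\in\PP),\qquad
 \sum_{|f(p)|>4w}\alpha_p<1,\qquad
 |a|\le(3N+4x)w.
\end{equation}

Start at the point $z_p=\sigma\alpha_p/M$, where $\sigma=1-1/(2N)$. Suppose that $\nu\le1/4$, $h\ge0$, and the set $\{g_p>a+h\}$ has $\alpha$-weight at least $2\nu$. We can add a total of $\nu$ to the coordinates in this set and subtract a total of $\nu$ from those with $g_p\le a$, without leaving $B$. This increases $k\cdot v$ by more than $\nu h$, so $\nu h<w$. The same holds for $\{g_p<a-h\}$. Taking $\nu=1/(4x)$ proves the first assertion, since each $\alpha_p>1/x$. Taking $\nu=1/4$ proves the second.

Finally, letting $\sigma$ vary between $1-2/(3N)$ and $1-1/(3N)$ shows that $|\sum_p\alpha_pg_p|/M\le3Nw$. The third assertion now follows from the first.

\subsection{Flatness in few dimensions}

Put $w_0=2T^{5/2}$, and let $r$ be the dimension of the span of the integer vectors with $w(k)\le w_0$. For each such vector, \eqref{eq:width} shows that $f$ is a residue function. Thus $(pk_p)_p=a-f$ lies in $V$, and $r\le d$.

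The norm $w$ has the polar of $B-B$ as its unit ball. If $r<T$, then $\lambda^*_{r+1}>w_0$, so transference gives $T-r$ independent integer vectors
\[
 u_i=\frac{b_i-b_i'}{2T},\qquad b_i,b_i'\in B.
\]
Let $U$ be their span, and let $\Pi=\{\sum_it_iu_i:0\le t_i\le1\}$. If $r=T$, both are $\{0\}$. Since $t_iu_i\in(B-b_i')/(2T)$, the set $\Pi$ lies in a translate of $\frac12B$. Hence $B\supseteq B'+\Pi$, where $B'$ is another translate of $\frac12B$.

If an integer point were congruent modulo $U$ to a point of $B'$, we could subtract an integer combination of the $u_i$ to move it into $B'+\Pi\subseteq B$. So the image of $B'$ in the $r$-dimensional space $\mathbb R^{\PP}/U$ misses the image of $\Z^{\PP}$. In particular $r\ge1$, and flatness gives a nonzero integer vector $k$ with
\[
 w=w(k)\ll r\log^3(2r)\ll dL^3.
\]

Apply \eqref{eq:width} to this $k$. Some $|g_p|$ is at least $e^\Lambda\ge x^{100}$, so $4w<|a|\le N^2$. For $|j|\le4w$, the integer $a-j$ is therefore nonzero and has at most $3x/\Lambda$ prime factors in $\PP$. Every prime with $f(p)=j$ divides it. It follows that
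\[
 M\le1+(8w+1)\frac{3x}\Lambda,
\]
which proves Lemma~\ref{lem:flat}.

\section{Proof of the dimension estimate}\label{sec:dim}

Choose a basis $f_1=1,f_2,\ldots,f_d$ of $V$ consisting of residue functions, and let $a_1=1,a_2,\ldots,a_d$ be corresponding integers in \eqref{eq:residue}. Put
\[
 H=x^{10},\qquad\rho=\lceil100L\rceil.
\]
For $X\subseteq\PP$, let $h_X(D)$ be the dimension of the space of functions on $X$ spanned by the monomials of degree at most $D$ in the $f_i$. If $X$ is nonempty, then $1\le h_X(D)\le T$.

\subsection{Small polynomials have few zeros}

\begin{lemma}\label{lem:zeros}
Let $F$ be an integer polynomial of degree at most $D$, where $D\ge1$, and suppose that the absolute values of its coefficients sum to less than $e^\Lambda H^{-D}$. If $F(f_1,\ldots,f_d)$ vanishes at more than $3Dx/\Lambda$ primes of $\PP$, then it vanishes on $\PP$.
\end{lemma}

\begin{proof}
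The integer $F(a_1,\ldots,a_d)$ has absolute value at most $N^{3D}$ and is divisible by every prime at which the function vanishes. It is therefore zero. So the value at each $p\in\PP$ is a multiple of $p$, and its absolute value is less than $e^\Lambda\le p$.
\end{proof}

As a first consequence,
\begin{equation}\label{eq:halfrank}
 h_X(1)>d/2\qquad\text{whenever}\qquad\#X>3x/\Lambda.
\end{equation}
Otherwise, the restriction to $X$ of an element of $V$ is determined by its values at $d/2$ or fewer fixed primes. Put $b=2dH$. There are $(b+1)^d$ combinations of the $f_i$ with coefficients in $\{0,\ldots,b\}$, and they take at most $b^2+1$ values at each prime. Two of them agree on $X$. By Lemma~\ref{lem:zeros} they agree on $\PP$, contradicting independence.

\subsection{Slow growth gives many zeros}

The next lemma is in the spirit of the determinant method of Bombieri and Pila \cite{BP}, in Heath-Brown's $p$-adic form \cite{HB}. No variety is given to us here, and slow growth of $h_X$ takes its place.

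\begin{lemma}\label{lem:adic}
Suppose that $X_0\subseteq\PP$ and $\#X_0>6x/\Lambda$. There is $X\subseteq X_0$ with $h_X(1)>d/2$ and the following property. If $D\ge1$ is an integer with $100DL\le\Lambda$, and $\lambda=h_X(\rho D)/h_X(D)$, then
\[
 d\ll\lambda L\qquad\text{or}\qquad\#X_0\ll\lambda DLx/\Lambda.
\]
\end{lemma}

\begin{proof}
For $X\subseteq\PP$, let $\LL(X)$ be the lattice of integer-valued functions on $X$ that are restrictions of elements of $V$. Two primes of $X$ belong to the same \emph{class} if every function in $\LL(X)$ has the same parity at both. A class is \emph{small} if it has fewer than $4\#X/d$ elements. At most $d/4$ classes are not small.

\emph{Finding small classes.}
Put $\nu=\lceil2\log_2(dH)\rceil+1$, so that $\nu\ll L$. Obtain $X_{i+1}$ from $X_i$ by deleting its small classes. We claim that one of the first $\nu$ steps deletes more than a proportion $1/(2\nu)$ of the current set.

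If not, then $\#X_\nu\ge\#X_0/2$, and $d'=h_{X_\nu}(1)>d/2$ by \eqref{eq:halfrank}. Let $\Gamma_i$ be the restriction of $\LL(X_i)$ to $X_\nu$. Then $\Gamma_0\subseteq\cdots\subseteq\Gamma_\nu$ are lattices of rank $d'$. The functions in $\LL(X_i)$ that are even on $X_{i+1}$ form a subgroup of index at most $2^{d/4}$, and their halves restrict to elements of $\LL(X_{i+1})$. Hence
\[
 [\Gamma_{i+1}:\Gamma_i]\ge2^{d'-d/4}\ge2^{d'/2}.
\]
On the other hand, choose a nonzero $d'\times d'$ minor of the matrix $(f_i(p))$ with $p\in X_\nu$. Projecting to its $d'$ primes shows that $[\Gamma_\nu:\Gamma_0]$ is at most its absolute value, which is at most $(dH)^{d'}$. This contradicts the choice of $\nu$.

Let $X$ be the set at the first such step, and let $Y$ be the number of primes in its small classes. Then
\begin{equation}\label{eq:Y}
 \#X\ge\#X_0/2,\qquad Y>\#X/(2\nu),
\end{equation}
and $h_X(1)>d/2$ by \eqref{eq:halfrank}.

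\emph{Separating the classes.}
Let $k$ be the least even integer with $2^{k/2}>TH^D$. Then $k\le40DL$ and $2^k<e^\Lambda$. Any two distinct classes are distinguished by half of the elements of $\LL(X)/2\LL(X)$. A random choice therefore gives functions $g_1,\ldots,g_b\in\LL(X)$, with $b\le10L$, whose parities distinguish all the classes.

For a class $Z$, a suitable product of the factors $g_i$ and $1-g_i$ is odd on $Z$ and even elsewhere. Its $2^k$th power is congruent modulo $2^k$ to the indicator function of $Z$. We can lower its degree as follows. Every integer polynomial in the $g_i$ is an integer combination of products
\[
 \prod_{i=1}^b(g_i^2-g_i)^{j_i}g_i^{\epsilon_i},\qquad j_i\ge0,\quad\epsilon_i\in\{0,1\},
\]
and those with $\sum_ij_i\ge k$ vanish modulo $2^k$. Thus the indicator function of $Z$ is congruent modulo $2^k$ to an integer polynomial of degree at most $2k+b$ in the $g_i$.

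Choose $h=h_X(D)$ monomials of degree at most $D$ in the $f_i$ that are independent on $X$. Their integer combinations, restricted to $Z$ and reduced modulo $2^k$, form a group $G_Z$. Since $D+2k+b\le\rho D$, the direct sum of all the $G_Z$ lies in the reduction modulo $2^k$ of a lattice of rank $h_X(\rho D)$. Writing $c_Z=\log_2\#G_Z$, we obtain
\begin{equation}\label{eq:cost}
 \sum_Zc_Z\le k\,h_X(\rho D)=k\lambda h.
\end{equation}

\emph{Constructing the polynomial.}
We may assume that $d\ge80\nu\lambda$, as otherwise the first alternative holds. By \eqref{eq:Y}, each small class then has at most $Y/(10\lambda)$ elements. By \eqref{eq:cost}, the small classes with $c_Z\le2k\lambda h\,\#Z/Y$ contain at least $Y/2$ primes. Taking them one at a time, we obtain a union $X'$ of classes with
\[
 \frac Y{10\lambda}\le\#X'\le\frac Y{5\lambda},\qquad
 \sum_{Z\subseteq X'}c_Z\le\frac25kh.
\]
There are $2^{kh/2}$ combinations of our $h$ monomials with integer coefficients in $[0,2^{k/2})$. Two of them agree modulo $2^k$ on $X'$. The absolute values of the coefficients of their difference $F$ sum to less than $T2^{k/2}<2^kH^{-D}$. So $|F|<2^k$ everywhere, and $F$ vanishes on $X'$.

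The monomials are independent on $X$, so $F$ does not vanish identically. Lemma~\ref{lem:zeros} gives $\#X'\le3Dx/\Lambda$, and the second alternative follows from \eqref{eq:Y}.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:dim}(a).}
We may assume that $T>6x/\Lambda$. Apply Lemma~\ref{lem:adic} with $X_0=\PP$. Since $h_X(\rho^s)\le x^3$, one of $D=1,\rho,\ldots,\rho^{s-1}$ has $\lambda\le x^{3/s}$. Moreover, $100DL\le\rho^s\le L^{2s}\le\Lambda$. The two alternatives of Lemma~\ref{lem:adic} now give those of part~(a).

\subsection{Slow growth for primes of polynomial size}

When $\Lambda$ is only a constant multiple of $L$, Lemma~\ref{lem:adic} is limited to bounded $D$. We will take $D=1$ and bound $h_X(\rho)$ directly.

\begin{lemma}\label{lem:growth}
Let $0<\delta<1$, and suppose that $x$ and $\Lambda/L$ are sufficiently large in terms of $\delta$. Then there is $X_0\subseteq\PP$ with $\#X_0\gg_\delta T/L^2$ and $h_{X_0}(\rho)\le x^{1+\delta}$.
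\end{lemma}

\begin{proof}
Put $\gamma=\delta/1300$, $\kappa=1+6\gamma$, and $J=\lceil4L/\log(1+\gamma)\rceil$. Then
\[
 \kappa^\rho\le x^{\delta/2},\qquad(1+\gamma)^J>T,\qquad J\ll_\delta L.
\]
Work over the field $\F=\Q(t_{ji})$, where the $t_{ji}$, for $j\le J$ and $i\le d$, are indeterminates. Extending scalars does not change $h_X$. Define the generic elements $\phi_j=\sum_it_{ji}f_i$. Let $U_j(X)\subseteq\F^X$ be the span of the squarefree monomials in $\phi_1,\ldots,\phi_j$, and let $u_j(X)$ be its dimension. Products of spaces of functions will mean spans of pointwise products.

\emph{Vanishing to high order.}
We first show that
\begin{equation}\label{eq:generic}
 u_J(\PP)\le x^{1+\delta/2}.
\end{equation}
We force divisibility by a high power of $p$, as in the methods of Coppersmith \cite{Cop} and of Guruswami, Sahai and Sudan \cite{GSS}.

Choose $u=u_J(\PP)$ independent squarefree monomials. A nonzero minor witnessing their independence has degree at most $T$ in each $t_{ji}$. We may thus specialize the $t_{ji}$ to integers in $[0,T]$ and keep the monomials independent. Then $|\phi_j(p)|\le x^{16}$ and $\phi_j(p)\equiv b_j\pmod p$, for integers $b_j$ with $|b_j|\le N^3$.

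Choose $\theta\in(0,1)$, depending only on $\delta$, so that $(e/\theta)^{\theta J}\le x^{\delta/4}$, and put $m=\lceil\theta J\rceil$. Expand each of the $2^u$ subset sums of the monomials as a polynomial in the $\phi_j-b_j$. There are at most $x^{\delta/4}$ coefficients of degree less than $m$, each an integer of absolute value at most $N^{4J}$. If \eqref{eq:generic} failed, two of the sums would share all these coefficients. Their difference $F$ would satisfy
\[
 p^m\mid F(p),\qquad|F(p)|\le x^{17J}<p^m\qquad(p\in\PP),
\]
provided that $\Lambda\ge18L/\theta$. Then $F=0$, contradicting independence.

\emph{A nearly invariant subspace.}
Return to the indeterminates $t_{ji}$, and let $X\subseteq\PP$ be nonempty. Since $u_0(X)=1$ and $u_J(X)\le T$, there is $j<J$ with $u_{j+1}(X)\le(1+\gamma)u_j(X)$. Write $U=U_j(X)$ and $u=\dim U$, and regard $V$ as an $\F$-space of functions on $X$.

For $g\in V$, multiplication by $g$ induces a map $M_g:U\to\F^X/U$. The space $U$ is defined without using the coefficients of $\phi=\phi_{j+1}$. Hence $M_\phi$ has the largest rank among all the $M_g$, and this rank is at most $\gamma u$. By an observation of Flanders \cite{Fla}, every $M_g$ maps $U'=\ker M_\phi$ into the image of $M_\phi$. Indeed, otherwise $M_{\phi+\epsilon g}$ would have larger rank for all but finitely many $\epsilon\in\F$. Thus $VU'\subseteq U_{j+1}(X)$, and
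\[
 \dim U'\ge(1-\gamma)u,\qquad\dim VU'\le(1+\gamma)u.
\]

\emph{Higher products.}
We use Petridis's proof of Pl\"unnecke's inequality \cite{Pet}, which Lecouvey \cite{Lec} adapted to vector spaces. Choose $W\subseteq U'$ maximizing $\kappa\dim W-\dim VW$. The choice $W=U'$ shows that the maximum is at least $3\gamma u$. It is at most $6\gamma\dim W$, since $1\in V$. Therefore $\dim W\ge u/2$.

We claim that $\dim VWQ\le\kappa\dim WQ$ for every subspace $Q\subseteq\F^X$. This is clear for $Q=0$. When a function $q$ is adjoined to $Q$, the dimension of $WQ$ increases by $\dim W-\dim W_1$, where $W_1=\{w\in W:wq\in WQ\}$. Since $VW_1q\subseteq VWQ$, the dimension of $VWQ$ increases by at most
\[
 \dim VW-\dim VW_1\le\kappa(\dim W-\dim W_1),
\]
by the maximality of $W$. This proves the claim. Applying it to $Q=V^i$ for $0\le i<\rho$ gives $\dim V^\rho W\le\kappa^\rho\dim W$.

Let $S\subseteq X$ be the set of primes at which some element of $W$ is nonzero. Since $\F$ is infinite, one element of $W$ is nonzero throughout $S$. Multiplying by it and using \eqref{eq:generic}, we obtain
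\[
 h_S(\rho)\le\dim V^\rho W\le\kappa^\rho u_J(\PP)\le x^{1+\delta}.
\]
Also, $W$ vanishes on $X\setminus S$, so $u_j(X\setminus S)\le u_j(X)/2$.

Start with $X=\PP$, and repeatedly remove such a set $S$. Each removal at least halves $\prod_{j<J}u_j(X)$, which lies between $1$ and $T^J$ while $X$ is nonempty. So $\PP$ is exhausted after $O_\delta(L^2)$ removals. Take $X_0$ to be the largest set removed.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:dim}(b).}
Apply Lemma~\ref{lem:growth} with $\delta/2$ in place of $\delta$. Since $T\ge x^{3/2}$, the set $X_0$ is large enough for Lemma~\ref{lem:adic}. With $D=1$, we have
\[
 \lambda=\frac{h_X(\rho)}{h_X(1)}\le\frac{2x^{1+\delta/2}}d.
\]
The first alternative gives $d^2\ll x^{1+\delta/2}L$. The second gives $T/L^2\ll_\delta\lambda x$, and hence $d\ll_\delta x^{1/2+\delta/2}L^2$. In either case, $d\le x^{1/2+\delta}$ for large $x$. This completes the proofs of Lemma~\ref{lem:dim} and Theorem~\ref{thm:main}.

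\begin{thebibliography}{99}

\bibitem{Ban}
W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Mathematische Annalen \textbf{296} (1993), 625--635.

\bibitem{Bloom}
T. F. Bloom, \emph{On a density conjecture about unit fractions}, Journal of the European Mathematical Society \textbf{27} (2025), 4563--4589.

\bibitem{BP}
E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Mathematical Journal \textbf{59} (1989), 337--357.

\bibitem{Cop}
D. Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, Journal of Cryptology \textbf{10} (1997), 233--260.

\bibitem{Croot}
E. S. Croot III, \emph{On a coloring conjecture about unit fractions}, Annals of Mathematics \textbf{157} (2003), 545--556.

\bibitem{EG}
P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique, vol.~28, Universit\'e de Gen\`eve, 1980.

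\bibitem{Fla}
H. Flanders, \emph{On spaces of linear transformations with bounded rank}, Journal of the London Mathematical Society \textbf{37} (1962), 10--16.

\bibitem{GSS}
V. Guruswami, A. Sahai, and M. Sudan, \emph{``Soft-decision'' decoding of Chinese remainder codes}, Proceedings of the 41st IEEE Symposium on Foundations of Computer Science, 2000, 159--168.

\bibitem{HB}
D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Annals of Mathematics \textbf{155} (2002), 553--595.

\bibitem{Hoe}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, Journal of the American Statistical Association \textbf{58} (1963), 13--30.

\bibitem{KMS}
O. Klurman, M. Munsch, and Y.-C. Sun, \emph{Small values of signed harmonic sums and logarithmic means of multiplicative functions}, arXiv:2605.04694 (2026).

\bibitem{Kor}
S. Korsky, \emph{Approximating $1$ by sums of unit fractions}, arXiv:2607.04157 (2026).

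\bibitem{Lec}
C. Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica \textbf{34} (2014), 331--358.

\bibitem{LS}
Y. P. Liu and M. Sawhney, \emph{On further questions regarding unit fractions}, International Mathematics Research Notices \textbf{2026}, no.~2, rnaf382.

\bibitem{Pet}
G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica \textbf{32} (2012), 721--733.

\bibitem{RR}
V. Reis and T. Rothvoss, \emph{The subspace flatness conjecture and faster integer programming}, Proceedings of the 64th IEEE Symposium on Foundations of Computer Science, 2023; arXiv:2303.14605.

\end{thebibliography}
\end{document}
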